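\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\Haef}{\mathrm{Haef}}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\tto}{\rightrightarrows}

\begin{document}

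\title{Differentiable cohomology and the integrability problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Accornero and Crainic extended the characteristic classes of $\Gamma$-structures to almost $\Gamma$-structures, and conjectured that for some pseudogroups the extended classes obstruct integrability. We prove this conjecture. We construct a transitive Lie pseudogroup $\Gamma$, defined by differential equations with polynomial coefficients, and a Gelfand-Fuchs class that vanishes in the cohomology of $B\Gamma$ but not on a formally integrable structure on a closed manifold. The vanishing comes from a power series that has to converge when the structure is integrable, and that diverges unless the class is zero. We also extend their van Est isomorphism to all flat Cartan groupoids, with no assumption of transitivity, connectivity or existence of compact subgroups.
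\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric structure modelled on a Lie pseudogroup $\Gamma$ is given by charts. Keeping only the Taylor expansions of the charts, one obtains an almost $\Gamma$-structure, and the integrability problem asks which almost $\Gamma$-structures arise in this way. Both kinds of structure have characteristic classes. Three maps are involved:
\begin{itemize}
\item the abstract characteristic map $\kappa^{\mathcal P}_{\rm abs}$ of a $\Gamma$-structure $\mathcal P$ on $M$, defined on the cohomology of the classifying space $B\Gamma$;
\item the universal map $\kappa^{\univ}$, defined on Haefliger's differentiable cohomology $H^*_{\diff}(\Gamma)$ \cite{BH,H79};
\item the map $\kappa^P_{\Haef}$ that Accornero and Crainic \cite{AC} associate to any almost $\Gamma$-structure $P$ on $M$.
\end{itemize}
When $P$ comes from $\mathcal P$, they form a commutative diagram
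\begin{equation}\label{eq:triangle}
\begin{tikzcd}
H^*_{\diff}(\Gamma)\arrow[rr,"\kappa^P_{\Haef}"]\arrow[d,swap,"\kappa^{\univ}"] & & H^*(M).\\
H^*(B\Gamma)\arrow[rru,swap,"\kappa^{\mathcal P}_{\rm abs}"] & &
\end{tikzcd}
\end{equation}
Hence a class in the kernel of $\kappa^{\univ}$ is an obstruction to integrability, provided that it is nonzero on some almost structure. It is conjectured in \cite[Remark 6.4]{AC} that this happens for certain pseudogroups. Our main result, Theorem \ref{thm:main}, proves the conjecture:

\medskip
{\it There exist a transitive Lie pseudogroup $\Gamma$ on $\R^{21}$, a class $u\in H^{18}_{\diff}(\Gamma)$, and a family $(P_\epsilon)_{\epsilon\in\R}$ of almost $\Gamma$-structures on a closed $21$-dimensional manifold, such that $P_0$ is integrable and
\[ \kappa^{\univ}(u)=0,\qquad \kappa^{P_\epsilon}_{\Haef}(u)\neq 0\quad\text{for all }\epsilon\neq0 .\]}

The pseudogroup is a Lie pseudogroup in both of the usual senses. It consists of all the solutions of a system of differential equations, and every formal solution of that system is the jet of one of its elements, as \cite{AC} requires.

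Formally integrable structures that are not integrable have been known since Guillemin and Sternberg \cite{GS} built one out of Lewy's unsolvable equation \cite{Lewy}; see also \cite{Conn} and the survey \cite{Gold}. From them we take the idea of letting the solutions of a linear system of Lewy type act by translations. Their obstruction is local, and does not by itself give a characteristic class. The new point here is the vanishing of $u$ on every Haefliger $\Gamma$-structure. To such a structure on a closed manifold we attach a function $I(s)$ whose value at $s=0$ is the characteristic number of $u$. Lewy's extension argument, applied from both sides of the real axis, shows that $I$ is analytic. On the other hand, the equations of $\Gamma$ force $I$ to have the Taylor series of
\[ \frac{I(0)}{\sqrt\pi}\int_\R e^{\,is(1+x^4)-x^2}\,dx ,\]
the classical divergent expansion of the quartic integral. So $I(0)=0$. For an almost structure there is no reason for analyticity, and theta series on a nilmanifold give a nonzero value.

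A second result concerns the domain of the characteristic maps. The van Est theorem of \cite[Theorem 6.7]{AC} computes the Haefliger cohomology of a flat Cartan groupoid $\Sigma$ when $\Sigma$ is transitive and its isotropy group has a compact subgroup with contractible quotient. Without transitivity, \cite[Proposition 6.5]{AC} gives an isomorphism in a range of degrees that depends on the connectivity of the source fibers, and there is no satisfactory substitute for the compact subgroup \cite{AMS}. Theorem \ref{thm:VE} gives an isomorphism in all degrees, with none of these hypotheses, by using the nerve of $\Sigma$ in place of the compact subgroup. For Lie groups, including infinite dimensional ones, this form of the van Est theorem is due to Nariman \cite{Nar}. The proof of Theorem \ref{thm:VE} is formal, and the main result does not depend on it.

We do not settle the classical question of whether $\kappa^{\univ}$ is injective for the pseudogroup of all local diffeomorphisms of $\R^q$.

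The paper is organized as follows. Section \ref{sec:overview} recalls the definitions, and Section \ref{sec:VE} proves the van Est isomorphism. In Section \ref{sec:pseudo} we introduce $\Gamma$ and $u$. Section \ref{sec:vanishing} shows that $\kappa^{\univ}(u)=0$, and Section \ref{sec:almost} constructs the structures $P_\epsilon$ and evaluates $u$ on them. The realization of formal solutions by smooth ones is proved in the appendix.

\section{Overview of the characteristic maps}\label{sec:overview}

We follow the conventions of \cite{AC}. Cohomology has real coefficients; we complexify when convenient.

\subsection{Haefliger cohomology}

A {\bf flat Cartan groupoid} is a Lie groupoid $\Sigma\tto\X$ with a multiplicative, involutive distribution $\CC$ complementary to the $t$-fibers. Here $\Sigma$ is Hausdorff and either finite dimensional or strictly pro-finite, and $\X$ is finite dimensional. The distribution $\CC$ induces an action of $\Sigma$ on $T\X$, and an involutive distribution $\CC^{(p)}$ on the space $\Sigma^{(p)}$ of strings of $p$ composable arrows. The {\bf Haefliger complex} is
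\[ C^{p,q}_{\Haef}(\Sigma)=C^p(\Sigma,\Lambda^qT^*\X)=\Gamma\big(\Sigma^{(p)},\Lambda^q(\CC^{(p)})^*\big),\]
with the groupoid differential $\delta$ and the de Rham differential $d$ along $\CC^{(p)}$. For a function $h$ on $\X$ one has $\delta h=s^*h-t^*h$. With the differential $D=\delta+(-1)^pd$ and the signed cup product, written as juxtaposition, the total complex is a differential graded algebra. Its cohomology is $H^*_{\Haef}(\Sigma,\CC)$.

A pseudogroup $\Gamma$ on $\X$ is a {\bf Lie pseudogroup} if the groupoids $J^k\Gamma$ are submanifolds of the jet spaces, the projections between them are surjective submersions, and $J^\infty\Gamma=\varprojlim J^k\Gamma$. Then $J^\infty\Gamma$, with its Cartan distribution, is a flat Cartan groupoid, and its Haefliger cohomology is $H^*_{\diff}(\Gamma)$.

\subsection{$\Gamma$-structures and the universal map}\label{ssec:univ}

Passing from germs to jets embeds the Haefliger complex of $J^\infty\Gamma$ in the Bott-Shulman complex of the groupoid of germs of $\Gamma$. This induces
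\[ \kappa^{\univ}:H^*_{\diff}(\Gamma)\to H^*(B\Gamma).\]
A {\bf $\Gamma$-cocycle} on a manifold $N$ consists of an open cover $\{U_\alpha\}$, smooth maps $\phi_\alpha:U_\alpha\to\X$, not necessarily submersions, and germs $\phi_{\alpha\beta}(n)$ of elements of $\Gamma$, from $\phi_\beta(n)$ to $\phi_\alpha(n)$. These germs depend continuously on $n\in U_\alpha\cap U_\beta$ and satisfy $\phi_{\alpha\beta}\phi_{\beta\gamma}=\phi_{\alpha\gamma}$. Such a cocycle has a classifying map $N\to B\Gamma$. The pull-back to $N$ of $\kappa^{\univ}(u)$ is represented by the \v Cech-de Rham cocycle obtained by substituting the $\phi_{\alpha\beta}$ in a representative of $u$; see \cite[Sections 2.7 and 3.1]{AC}.

Conversely, every map $N\to B\Gamma$ classifies a continuous cocycle \cite{H71}. After a homotopy the cocycle is smooth, since one can smooth the tautological section of its graph. By Thom's theorem \cite{Thom}, the rational homology of $B\Gamma$ is spanned by the images of closed oriented manifolds. Therefore $\kappa^{\univ}(u)=0$ as soon as the characteristic number of $u$ vanishes for all $\Gamma$-cocycles on closed oriented manifolds of dimension $\deg u$.

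\subsection{Almost $\Gamma$-structures}\label{ssec:almost}

If $\Sigma$ acts on $P$ along $\mu:P\to\X$, then $\Sigma\ltimes P$ is a flat Cartan groupoid, for the preimage of $\CC$. If the action is proper, the inclusion of the invariant forms
\begin{equation}\label{eq:proper}
\Omega^*(P)^\Sigma\hookrightarrow C^{0,*}_{\Haef}(\Sigma\ltimes P)
\end{equation}
induces an isomorphism onto the cohomology of the total complex \cite[Lemma 6.1]{AC}. Pulling back along $\Sigma\ltimes P\to\Sigma$ then gives a map $VE_P$ from $H^*_{\Haef}(\Sigma,\CC)$ to the cohomology of $\Omega^*(P)^\Sigma$.

An {\bf almost $\Gamma$-structure} on $M$ is a principal $J^\infty\Gamma$-bundle $P\to M$ with an involutive Ehresmann connection $\CC_P$ such that $\CC\cdot\CC_P\subset\CC_P$. Restricted to $\CC_P$, an invariant form $\eta$ on $P$ descends to a form $\hor^*\eta$ on $M$, and by definition
\[ \kappa^P_{\Haef}=\hor^*\circ VE_P:H^*_{\diff}(\Gamma)\to H^*(M).\]
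The jets of the charts of a $\Gamma$-structure form an almost $\Gamma$-structure. Those obtained in this way are called {\bf integrable}, and for them \eqref{eq:triangle} commutes \cite[Proposition 6.3]{AC}.

\section{The van Est isomorphism in the general case}\label{sec:VE}

Let $(\Sigma,\CC)\tto\X$ be any flat Cartan groupoid, with Lie algebroid $A$. Its {\bf double} $\D=A\oplus T\X$ is a transitive Lie algebroid, whose isotropy at $x$ is the extended isotropy Lie algebra $\fa_x$ \cite[Section 5.3]{AC}. By \cite[Proposition 6.5]{AC}, the sections of $\D$ are the vector fields on $\Sigma$ that are invariant under the left action, and so $C^*(\D)=\Omega^*(\Sigma)^\Sigma$.

For $p\geq0$, let $\E_p$ be the space of $(p+1)$-tuples of arrows with a common target, with the diagonal left action of $\Sigma$. The $\E_p$ form a simplicial $\Sigma$-space, whose face maps omit an entry. The map
\[ (g_0,\dots,g_p)\mapsto(g_0;\,g_0^{-1}g_1,\dots,g_{p-1}^{-1}g_p)\]
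identifies $\E_p$ with $\Sigma\times_\X\Sigma^{(p)}$, with $\Sigma$ acting on the first factor. So the action is principal, with quotient $\Sigma^{(p)}$. The invariant vector fields on $\E_p$ are the sections of the pull-back Lie algebroid
\[ \D_p:=\D\times_{T\X}T\Sigma^{(p)}\longrightarrow\Sigma^{(p)} .\]
In particular, the complexes $C^*(\D_p)=\Omega^*(\E_p)^\Sigma$ form a double complex $C^*(\D_\bullet)$.

\begin{thm}\label{thm:VE}
For every flat Cartan groupoid there is a natural isomorphism
\[ H^*_{\Haef}(\Sigma,\CC)\cong H^*\big(\mathrm{Tot}\,C^*(\D_\bullet)\big).\]
If $\Sigma$ is finite dimensional, the spaces $H^q(\fa_x)$ form a local system $\mathcal H^q$ on $B\Sigma$, and there is a spectral sequence
\[ E_2^{p,q}=H^p(B\Sigma;\mathcal H^q)\Longrightarrow H^{p+q}_{\Haef}(\Sigma,\CC).\]
\end{thm}

\begin{proof}
Consider the triple complex $T^{p,r,q}=C^{r,q}_{\Haef}(\Sigma\ltimes\E_p)$, for $p,r,q\geq0$. Applying \eqref{eq:proper} for each $p$, we see that $C^*(\D_\bullet)\to T$ is a quasi-isomorphism of total complexes.

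Now set $\E_{-1}=\X$, so that $T^{-1,r,q}=C^{r,q}_{\Haef}(\Sigma)$. For all $p\geq-1$, the space $T^{p,r,q}$ consists of the $q$-forms on $\Sigma^{(r)}\times_\X\E_p$ along the preimage of $\CC^{(r)}$. Inserting a unit as first entry defines maps $\E_p\to\E_{p+1}$ over $\X$, which form an extra degeneracy. The induced maps $\Sigma^{(r)}\times_\X\E_p\to\Sigma^{(r)}\times_\X\E_{p+1}$ cover the identity of $\Sigma^{(r)}$, so they preserve the preimages of $\CC^{(r)}$. Pulling back by them contracts the augmented complex $T^{\bullet,r,q}$, for each $r$ and $q$. Hence $C_{\Haef}(\Sigma)\to T$ is a quasi-isomorphism too, which proves the first statement.

Assume that $\Sigma$ is finite dimensional. The cochains of the $\D_p$ form a complex of fine sheaves on the nerve of $\Sigma$. Over a small ball $U$, a transitive Lie algebroid is isomorphic to the product of $TU$ with its isotropy Lie algebra \cite[Chapter 8]{Mac}. So the cohomology sheaves are locally constant, and restriction to the isotropy identifies their stalks with the $H^q(\fa_x)$. The isotropy of $\D_p$ is the tangent space of the $\Sigma$-orbit in $\E_p$. Since the simplicial maps of $\E_\bullet$ are diffeomorphisms on orbits, they induce isomorphisms on stalks. The cohomology sheaves therefore define local systems on $B\Sigma$, and the spectral sequence is the one for hypercohomology.
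\end{proof}

By construction, composing this isomorphism with the projection to $C^*(\D_0)$ gives the van Est map of \cite[Proposition 6.5]{AC}.

\section{A pseudogroup of Lewy type}\label{sec:pseudo}

\subsection{The group and the equations}

Let $V$ be the $15$-dimensional space of real polynomials in $(x,y)$ of degree at most $4$ in $x$ and at most $2$ in $y$. For $b=(b_1,b_2)\in\R^2$ write $\tau_bp=p(\,\cdot+b)$. Let $G=\R^2\ltimes V$ be the $17$-dimensional nilpotent group with product
\[ (b',p')(b,p)=(b'+b,\;p'+\tau_{b'}p).\]
Its left invariant vector fields are spanned by $\partial_1,\partial_2$, the derivatives in $b_1,b_2$, and by the fields $\hat q$ for $q\in V$. At $(b,p)$, the field $\hat q$ is the derivative in $p$ in the direction $\tau_bq$. Put $m(q)=-i\hat q$. The complex vector fields $m(q)$ commute with each other, and
\[ [\partial_1,m(q)]=m(\partial_xq),\qquad[\partial_2,m(q)]=m(\partial_yq).\]
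Let $\vol$ be the Lebesgue volume form in the coordinates given by $b$ and the coefficients of $p$. It is bi-invariant.

Consider the polynomials
\[ \Phi_\pm=\tfrac12(1+x^4)y^2\pm\tfrac12x^2,\]
and the left invariant complex vector fields
\[ L=\partial_2+m\big((1+x^4)y\big),\qquad W=\partial_1+m(2x^3y^2),\qquad Q_j=m(x^j)\quad(0\leq j\leq4).\]
Thus $L=\partial_2+m(\partial_y\Phi_\pm)$ and $W\pm Q_1=\partial_1+m(\partial_x\Phi_\pm)$. The relations we need are
\begin{equation}\label{eq:comm}
[W,L]=0,\qquad[Q_j,L]=0,\qquad[Q_j,Q_k]=0,\qquad[W,Q_1]=Q_0 .
\end{equation}

\begin{defn}\label{def:S}
Let $\cS_-$ and $\cS_+$ be the sheaves of smooth complex functions on $G$ defined by
\begin{align*}
\cS_-:&\quad Lf=0,\quad (W-Q_1)f=0;\\
\cS_+:&\quad Lf=0,\quad (W+Q_1)f=0,\quad Q_jf=Q_1^{\,j}f\quad(j=0,2,3,4).
\end{align*}
\end{defn}

For $j=0$ the last equation reads $Q_0f=f$. Both sheaves are invariant under left translations. The constants belong to $\cS_-$, while $\cS_+$ contains no nonzero constant.

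\subsection{The pseudogroup}

\begin{defn}
Let $\X=G\times\C^2\cong\R^{21}$. We denote by $\Gamma$ the pseudogroup of the diffeomorphisms between open subsets of $\X$ that are locally of the form
\begin{equation}\label{eq:Gamma}
\phi(g,v_-,v_+)=\big(g_0g,\;v_-+f_-(g),\;v_++f_+(g)+z\big),
\end{equation}
with $g_0\in G$, $z\in\C$ and $f_\pm$ local sections of $\cS_\pm$.
\end{defn}

The constant $z$ is there only to allow compact quotients. Since $f_+=Q_0(f_++z)$, the $1$-jet of $\phi$ at a point determines the value of $f_+$.

\begin{prp}\label{prp:Lie}
$\Gamma$ is a transitive Lie pseudogroup. It consists of all the local diffeomorphisms that solve a finite system of differential equations with polynomial coefficients. Moreover $H^*_{\diff}(\Gamma)\cong H^*(\fa(\Gamma))$, the continuous cohomology of the Lie algebra of formal $\Gamma$-vector fields.
\end{prp}

\begin{proof}
The elements with $f_-$ constant and $f_+=0$ already act transitively. A local diffeomorphism is locally of the form $(g_0g,v+F(g))$ if and only if it preserves the left invariant $1$-forms of $G$ and the constant vector fields of $\C^2$. It belongs to $\Gamma$ if and only if, in addition,
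\[ F_-\in\cS_-,\qquad Q_0F_+\in\cS_+,\qquad d(F_+-Q_0F_+)=0 .\]
These are the required equations.

Let $S^k$ be the vector space of $k$-jets at $1\in G$ of the solutions $F$. Recording the source point, $g_0$ and the left translate of the jet of $F$ identifies $J^k\Gamma$ with $\X\times G\times S^k$. This is a closed submanifold of the jet space, and the projections are induced by the linear surjections $S^{k+1}\to S^k$. An element of $\varprojlim S^k$ is a formal solution of the displayed equations, so it has the form $(f_-,f_++z)$ with $f_\pm$ formal solutions of the systems of Definition \ref{def:S}. By Proposition \ref{prp:Borel}, these are jets of smooth solutions. Hence $J^\infty\Gamma=\varprojlim J^k\Gamma$.

Finally, the isotropy groups of the $J^k\Gamma$ are vector groups. So \cite[Theorem 6.7 and Example 6.9]{AC} apply with the trivial compact subgroup.
\end{proof}

\subsection{The cohomology class}

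Consider the left invariant complex $16$-form $\nu=\iota_L\vol$. We also view it as a $\Gamma$-invariant form on $\X$. It is closed, and for every function $f$ on $G$
\begin{equation}\label{eq:nu}
df\wedge\nu=(Lf)\,\vol .
\end{equation}
With $\phi$ as in \eqref{eq:Gamma}, define smooth functions
\[ \ff_\pm:J^\infty\Gamma\to\C,\qquad\ff_\pm\big(j^\infty_{(g,v)}\phi\big)=f_\pm(g).\]
They are additive under composition, so $\delta\ff_\pm=0$. Since $Lf_\pm=0$, equation \eqref{eq:nu} gives
\begin{equation}\label{eq:Df}
(D\ff_\pm)\,\nu=0 .
\end{equation}
As $\nu$ is closed and invariant, it follows that $\ff_-\ff_+\nu$ is a cocycle, of bidegree $(2,16)$.

\begin{defn}
We set $u_\C=[\ff_-\ff_+\nu]\in H^{18}_{\diff}(\Gamma)\otimes\C$, and $u=\mathrm{Re}\,u_\C\in H^{18}_{\diff}(\Gamma)$.
\end{defn}

\section{The case of $\Gamma$-structures}\label{sec:vanishing}

In this section we fix a $\Gamma$-cocycle $(U_\alpha,\phi_\alpha,\phi_{\alpha\beta})$ on a closed oriented $18$-dimensional manifold $N$, and we show that the characteristic number of $u_\C$ is zero.

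\subsection{A pairing on cocycles}

Let $g_\alpha:U_\alpha\to G$ be the first component of $\phi_\alpha$, and define
\[ \tilde g_\alpha:U_\alpha\times G\to G,\qquad\tilde g_\alpha(n,h)=g_\alpha(n)h .\]
On overlaps these maps differ by locally constant left translations. So the forms $\tilde g_\alpha^*\nu$ glue to a closed form $\tilde\nu$ on $N\times G$. For the same reason, the functions that are locally of the form $f\circ\tilde g_\alpha$, with $Lf=0$, form a sheaf $\cK$ on $N\times G$. We let the left invariant vector fields act on $N\times G$ through the second factor. Each of them is then $\tilde g_\alpha$-related to itself.

Writing the germs $\phi_{\alpha\beta}(n)$ as in \eqref{eq:Gamma}, we obtain sections
\[ c^\pm_{\alpha\beta}=f_\pm\circ\tilde g_\beta\]
of $\cK$ along $(U_\alpha\cap U_\beta)\times\{1\}$, and $c^\pm_{\alpha\gamma}=c^\pm_{\alpha\beta}+c^\pm_{\beta\gamma}$. Shrink the cover to a finite one whose closures lie in the original open sets. By compactness there is then a neighborhood $O$ of $1\in G$ such that $c^\pm$ are \v Cech $1$-cocycles of $\cK$ on the cover $\{U_\alpha\times O\}$, and satisfy there the equations of $\cS_\pm$.

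Let $c,c'$ be any two $1$-cocycles of $\cK$ on such a cover, possibly with a smaller $O$. By \eqref{eq:nu}, the forms
\[ \omega_{\alpha\beta\gamma}=c_{\alpha\beta}\,c'_{\beta\gamma}\,\tilde\nu\]
are closed, and they form a \v Cech $2$-cocycle. Their restriction to $N\times\{1\}$ defines a class in $H^{18}(N;\C)$. We denote by $B(c,c')$ its value on $[N]$. By subsection \ref{ssec:univ}, the characteristic number of $u_\C$ is $\pm B(c^-,c^+)$.

The usual passage from \v Cech to de Rham cocycles by a partition of unity \cite[\S9]{BT} gives
\begin{equation}\label{eq:B}
B(c,c')=\sum_{\alpha,\beta,\gamma}\int_Nc_{\alpha\beta}(n,1)\,c'_{\beta\gamma}(n,1)\,\rho_{\alpha\beta\gamma},
\end{equation}
where the $\rho_{\alpha\beta\gamma}$ are $18$-forms with compact support in $U_\alpha\cap U_\beta\cap U_\gamma$ that do not depend on $c$ and $c'$.

\begin{lem}\label{lem:skew}
Let $\Xi$ be a left invariant complex vector field on $G$ that commutes with $L$. Then $\Xi$ preserves $\cK$, and
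\[ B(\Xi c,c')+B(c,\Xi c')=0 .\]
\end{lem}

\begin{proof}
The first statement is clear. Since $\Xi$ preserves $L$ and $\vol$, it preserves $\tilde\nu$. The forms $\omega_{\alpha\beta\gamma}$ are closed, so Cartan's formula gives
\[ \big((\Xi c_{\alpha\beta})\,c'_{\beta\gamma}+c_{\alpha\beta}\,(\Xi c'_{\beta\gamma})\big)\tilde\nu=d(\iota_\Xi\omega_{\alpha\beta\gamma}).\]
The $15$-forms $\iota_\Xi\omega_{\alpha\beta\gamma}$ form a \v Cech cocycle. Hence the left hand side is a coboundary in the \v Cech-de Rham complex, and so is its restriction to $N\times\{1\}$.
\end{proof}

\subsection{Analyticity}

Write $L=T_1-iT_2$, where $T_1=\partial_2$ and $T_2=\hat q$ with $q=(1+x^4)y$. The real vector field
\[ Z:=[T_1,T_2]=i(Q_0+Q_4)\]
commutes with $T_1$ and $T_2$. So $T_1,T_2,Z$ span a Heisenberg algebra, on whose group $L$ is Lewy's operator. The next lemma is the averaging argument of \cite{Lewy}.

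\begin{lem}\label{lem:Lewy}
Let $f$ be a smooth solution of $Lf=0$ near $1\in G$. For small $s\in\R$ and $r\geq0$, set
\[ F\big(s+\tfrac i4r^2\big)=\frac1{2\pi}\int_0^{2\pi}f\big(\exp(r\cos\theta\,T_1+r\sin\theta\,T_2+sZ)\big)\,d\theta .\]
Then $F$ is continuous on a closed upper half-disc, holomorphic in its interior, and $F(s)=f(\exp sZ)$ for real $s$.
\end{lem}

\begin{proof}
Only holomorphy needs a proof. In the coordinates $\exp(\zeta_1T_1+\zeta_2T_2+sZ)$, with $\zeta=\zeta_1+i\zeta_2=re^{i\theta}$, we have
\[ L=2\partial_\zeta-\tfrac i2\bar\zeta\,\partial_s .\]
The average of $\partial_\theta f$ over a circle is zero, so $e^{i\theta}\partial_\zeta f$ and $e^{-i\theta}\partial_{\bar\zeta}f$ have the same average. Hence $\partial_rF$ is the average of $2e^{i\theta}\partial_\zeta f=\frac{ir}2\partial_sf$. The resulting equation $\partial_rF=\frac{ir}{2}\partial_sF$ is the Cauchy-Riemann equation in the variable $s+\frac i4r^2$.
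\end{proof}

\begin{prp}\label{prp:analytic}
For any two $1$-cocycles $c,c'$ of $\cK$ there is a constant $C$ such that
\[ |B(c,Z^kc')|\leq C^{k+1}\,k!\qquad\text{for all }k\geq0 .\]
\end{prp}

\begin{proof}
For small real $s$ put $c_s(n,h)=c(n,h\exp sZ)$. As $Z$ commutes with $L$, this is again a cocycle of $\cK$, on a smaller $O$. By \eqref{eq:B}, the function
\[ I(s)=B(c,c'_s)\]
is smooth, with $I^{(k)}(0)=B(c,Z^kc')$. By Lemma \ref{lem:skew} for $\Xi=Z$, the derivative of $B(c_\sigma,c'_{s+\sigma})$ with respect to $\sigma$ is zero. So we also have
\[ I(s)=B(c_{-s},c').\]
Apply Lemma \ref{lem:Lewy} to the functions $h\mapsto c'_{\beta\gamma}(n,h)$. The extensions are defined on a common half-disc and are jointly continuous in $n$ and $s$. Inserting them in \eqref{eq:B}, the first expression for $I$ extends continuously to a closed upper half-disc, holomorphically in the interior. Using the $c_{\alpha\beta}$ instead, the second expression extends in the same way to a lower half-disc. By Morera's theorem $I$ is holomorphic near $0$, and Cauchy's estimates give the result.
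\end{proof}

\subsection{Divergence}

So far we have used only the equation $Lf=0$. The remaining equations determine the numbers $B(c^-,Z^kc^+)$ up to a common factor.

\begin{prp}\label{prp:vanishing}
One has $B(c^-,c^+)=0$. Consequently $\kappa^{\univ}(u_\C)=0$ and $\kappa^{\univ}(u)=0$.
\end{prp}

\begin{proof}
Put $a_j=B(c^-,Q_1^{\,j}c^+)$. From \eqref{eq:comm} and the equations $Wc^+=-Q_1c^+$ and $Q_0c^+=c^+$ we get
\[ (W-Q_1)\,Q_1^{\,j}c^+=j\,Q_1^{\,j-1}c^+-2\,Q_1^{\,j+1}c^+ .\]
The field $W-Q_1$ commutes with $L$ and kills $c^-$. By Lemma \ref{lem:skew}, the left hand side pairs to zero with $c^-$. Thus $a_1=0$, and $2a_{j+1}=j\,a_{j-1}$ for $j\geq1$. This is the recursion for the moments of a Gaussian, so
\[ a_j=\frac{a_0}{\sqrt\pi}\int_\R x^je^{-x^2}dx .\]
The $Q_j$ commute, and $Q_4c^+=Q_1^4c^+$. Hence $Z^kc^+=i^k(1+Q_1^4)^kc^+$, and
\[ |B(c^-,Z^kc^+)|=\frac{|a_0|}{\sqrt\pi}\int_\R(1+x^4)^ke^{-x^2}dx\;\geq\;|a_0|\,\frac{(4k)!}{16^k\,(2k)!}\;\geq\;|a_0|\,\frac{(k!)^2}{16^k}.\]
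Comparing with Proposition \ref{prp:analytic} as $k\to\infty$, we find $a_0=0$. Since $N$ and the cocycle were arbitrary, the last assertion follows from subsection \ref{ssec:univ}.
\end{proof}

\section{The case of almost $\Gamma$-structures}\label{sec:almost}

\subsection{Theta series}

Let $V_\Z\subset V$ consist of the polynomials with integer coefficients. Then $\Lambda=\Z^2\ltimes2\pi V_\Z$ is a cocompact lattice in $G$. For a Schwartz function $\chi$ on $\R^2$, consider the Weil-Brezin series
\[ (\Theta_\pm\chi)(b,p)=\sum_{k\in\Z^2}e^{\pm ip(k)}\,\chi(b+k).\]
They are smooth functions on $\Lambda\backslash G$, and differentiating term by term gives
\begin{equation}\label{eq:theta}
\partial_1\Theta_\pm\chi=\Theta_\pm(\partial_x\chi),\qquad\partial_2\Theta_\pm\chi=\Theta_\pm(\partial_y\chi),\qquad m(q)\Theta_\pm\chi=\pm\Theta_\pm(q\chi).
\end{equation}
The functions $p\mapsto e^{ip(k)}$ are distinct characters of the torus $V/2\pi V_\Z$. Integrating first over this torus and then over $b\in[0,1]^2$, we obtain
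\begin{equation}\label{eq:parseval}
\int_{\Lambda\backslash G}(\Theta_-\chi)(\Theta_+\chi')\,\vol=(2\pi)^{15}\int_{\R^2}\chi\chi'\,dx\,dy .
\end{equation}

Put $r=y\sqrt{1+x^4}$, so that $2\Phi_+=x^2+r^2$ and $\Phi_++\Phi_-=r^2$. Since $\Phi_+\geq\frac12(x^2+y^2)$, the arguments of the following series are Schwartz functions:
\[ \vartheta=\Theta_+\big(e^{-\Phi_+}\big),\qquad\psi_1=\Theta_-\big(e^{-\Phi_+}\partial_xr\big),\qquad\psi_2=\Theta_-\big(e^{-\Phi_+}\partial_yr\big).\]

\begin{lem}\label{lem:theta}
The function $\vartheta$ is a section of $\cS_+$. Moreover
\[ L\psi_1=(W-Q_1)\psi_2,\qquad\int_{\Lambda\backslash G}\psi_2\,\vartheta\,\vol=\pi(2\pi)^{15}.\]
\end{lem}

\begin{proof}
By \eqref{eq:theta}, under $\Theta_+$ the fields $W+Q_1$, $L$ and $Q_j$ correspond to $\partial_x+\partial_x\Phi_+$, $\partial_y+\partial_y\Phi_+$ and multiplication by $x^j$. This proves the first claim. Under $\Theta_-$, the fields $W-Q_1$ and $L$ correspond to the components of $e^{\Phi_-}\circ d\circ e^{-\Phi_-}$. So the second claim says that $e^{-\Phi_--\Phi_+}dr=e^{-r^2}dr$ is closed, which it is. The last one follows from \eqref{eq:parseval}, because
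\[ \int_{\R^2}e^{-2\Phi_+}\,\partial_yr\;dx\,dy=\int_{\R^2}e^{-x^2-r^2}dx\,dr=\pi .\qedhere\]
\end{proof}

For $\epsilon\in\R$, consider the inhomogeneous version of the equations of $\cS_-$:
\begin{equation}\label{eq:inhom}
(W-Q_1)F=\epsilon\psi_1,\qquad LF=\epsilon\psi_2 .
\end{equation}
At each point $(b,p)\in G$, it has a unique formal solution with a prescribed formal restriction to $\{b\}\times V$. Indeed, one solves the first equation formally on the hypersurface where $b_2$ is constant, and then extends the solution by the second equation. By \eqref{eq:comm} and Lemma \ref{lem:theta}, the series $(W-Q_1)F-\epsilon\psi_1$ is killed by $L$. It vanishes on the hypersurface, hence it is zero. The solution with zero restriction has coefficients that depend smoothly on the point $(b,p)$.

\subsection{The almost structures}

Let $\widetilde M=G\times\C^2$, with coordinates $(g,w_-,w_+)$. Let $\Pi\cong\Lambda\times\Z^4$ be the group generated by the left translations by $\Lambda$ and by the translations of $(w_-,w_+)$ by the four vectors
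\[ (1,\vartheta(g)),\qquad(i,0),\qquad(0,1),\qquad(0,i).\]
All its elements belong to $\Gamma$. Write $\theta=\mathrm{Re}\,w_-$. Replacing $w_+$ by $w_+-\theta\,\vartheta(g)$ turns the four translations into the standard ones. Therefore
\[ M:=\widetilde M/\Pi\cong(\Lambda\backslash G)\times\mathbb T^4\]
is a closed $21$-dimensional manifold with a $\Gamma$-atlas.

Let $\widetilde P_\epsilon\subset J^\infty(\widetilde M,\X)$ consist of the formal maps, based at the points $(g,w_-,w_+)$, of the form
\begin{equation}\label{eq:P}
(g',w'_-,w'_+)\longmapsto\big(g_0g',\;w'_-+F_-(g'),\;w'_++F_+(g')+z\big).
\end{equation}
Here $g_0\in G$ and $z\in\C$, the series $F_-$ is a formal solution of \eqref{eq:inhom} at $g$, and $F_+$ is a formal solution of the equations of $\cS_+$ at $g$. As $\psi_1$ and $\psi_2$ are $\Lambda$-invariant and $\Pi\subset\Gamma$, precomposition gives an action of $\Pi$ on $\widetilde P_\epsilon$. We set
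\[ P_\epsilon=\widetilde P_\epsilon/\Pi\subset J^\infty(M,\X).\]

\begin{lem}\label{lem:P}
With the Cartan distribution of $J^\infty(M,\X)$, the space $P_\epsilon$ is an almost $\Gamma$-structure on $M$. The structure $P_0$ is integrable.
\end{lem}

\begin{proof}
The groupoid $J^\infty\Gamma$ acts on $\widetilde P_\epsilon$ by composition, and this action commutes with $\Pi$. Two formal solutions of \eqref{eq:inhom} differ by a formal solution of the homogeneous system. So, by Proposition \ref{prp:Borel}, two elements of $\widetilde P_\epsilon$ based at the same point differ by a unique element of $J^\infty\Gamma$. The solutions of \eqref{eq:inhom} with zero restriction give a smooth section of $\widetilde P_\epsilon\to\widetilde M$. Hence $P_\epsilon\to M$ is a principal $J^\infty\Gamma$-bundle, and the same holds at each finite order.

The space $P_\epsilon$ is cut out by differential equations together with all their total derivatives, so the Cartan distribution is tangent to it. This distribution is an involutive Ehresmann connection, and it is compatible with the composition of jets. Finally, $P_0$ consists of the jets of the charts of the $\Gamma$-atlas of $M$.
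\end{proof}

\subsection{Application to the integrability problem}

The submanifold of $\widetilde M$ where $w_-$ is real and $w_+=w_-\vartheta(g)$ projects onto a closed $18$-dimensional submanifold
\[ N_0\cong S^1\times(\Lambda\backslash G)\subset M .\]
We orient it by $-d\theta\wedge\vol$.

\begin{thm}\label{thm:main}
The class $u\in H^{18}_{\diff}(\Gamma)\cong H^{18}(\fa(\Gamma))$ of the transitive Lie pseudogroup $\Gamma$ satisfies
\[ \kappa^{\univ}(u)=0\quad\text{in }H^{18}(B\Gamma),\qquad\big\langle\kappa^{P_\epsilon}_{\Haef}(u),[N_0]\big\rangle=\pi(2\pi)^{15}\,\epsilon .\]
In particular, for $\epsilon\neq0$ the class $u$ obstructs the integrability of the almost $\Gamma$-structure $P_\epsilon$ on the closed manifold $M$.
\end{thm}

\begin{proof}
The first equality is Proposition \ref{prp:vanishing}. For the second, define two smooth functions on $\widetilde P_\epsilon$, in the notation of \eqref{eq:P}:
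\[ h_-=w_-+F_-(g),\qquad h_+=F_+(g)+\theta\,\vartheta(g).\]
They are $\Pi$-invariant. Indeed, the translation by $(1,\vartheta)$ adds $1$ to $w_-$, while it subtracts $1$ from $F_-$ and $\vartheta$ from $F_+$. The translation by $(i,0)$ adds $i$ to $w_-$ and subtracts $i$ from $F_-$. The remaining generators change none of the terms. So $h_\pm$ are functions on $P_\epsilon$.

Acting by $\sigma\in J^\infty\Gamma$ adds $\ff_\pm(\sigma)$ to $h_\pm$. We work in the Haefliger complex of $J^\infty\Gamma\ltimes P_\epsilon$, and keep the names $\ff_\pm$ and $\nu$ for the pull-backs. There we have
\[ Dh_\pm=dh_\pm-\ff_\pm ,\]
and hence $D(dh_-)=D\ff_-$. Using \eqref{eq:Df} and $h_+\nu=\nu h_+$, the Leibniz rule gives
\[ D(h_-\ff_+\nu)=(dh_--\ff_-)\,\ff_+\nu,\qquad D(dh_-\,h_+\nu)=-dh_-\,(dh_+-\ff_+)\,\nu .\]
Subtracting, we see that $\ff_-\ff_+\nu$ is cohomologous to the form $dh_-\wedge dh_+\wedge\nu$. This form is a cocycle of bidegree $(0,18)$, so it is invariant, and it represents $VE_{P_\epsilon}(u_\C)$.

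Along the Cartan distribution $g_0$ is constant, and the differentials of $F_\pm(g)$ are the total differentials. By \eqref{eq:nu} and the equations $LF_-=\epsilon\psi_2$, $LF_+=0$ and $L\vartheta=0$, we have along this distribution
\[ dh_-\wedge\nu=dw_-\wedge\nu+\epsilon\psi_2\,\vol,\qquad dh_+\wedge\nu=\vartheta\,d\theta\wedge\nu .\]
Therefore $\kappa^{P_\epsilon}_{\Haef}(u_\C)$ is represented by
\[ \hor^*(dh_-\wedge dh_+\wedge\nu)=-\vartheta\,d\theta\wedge\big(dw_-\wedge\nu+\epsilon\psi_2\,\vol\big).\]
On $N_0$ we have $dw_-=d\theta$, so the first term vanishes there. By Lemma \ref{lem:theta}, the integral of the second term is $\pi(2\pi)^{15}\epsilon$. This number is real, so it is also the value of $\kappa^{P_\epsilon}_{\Haef}(u)$ on $[N_0]$. The last assertion follows from \eqref{eq:triangle}.
\end{proof}

\begin{rmk}
The obstruction is a cohomology class, so it excludes more than integrability. For $\epsilon\neq0$, no almost $\Gamma$-structure on $M\times[0,1]$ restricts to $P_\epsilon$ at one end and to an integrable structure at the other.
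\end{rmk}

\begin{rmk}
Some features of the example cannot be avoided. Formal integrability implies integrability for pseudogroups of finite type, for real analytic data, and for transitive Lie pseudogroups on $\R^n$ that contain the translations; see \cite{Gold}. In finite type, the universal map is related to the comparison between Lie algebra cohomology and discrete group cohomology, studied for nilpotent groups in \cite{H84}. A kernel in that setting would not be seen by any almost structure. We have made no attempt to minimize the dimension or the degree.
\end{rmk}

\appendix

\section{Formal and smooth solutions}

\begin{prp}\label{prp:Borel}
Every formal solution, at a point of $G$, of one of the systems of Definition \ref{def:S} is the Taylor series of a smooth solution.
\end{prp}

We use Eidelheit's theorem \cite[Theorem 26.27]{MV}, in the following form. Let $\mathcal E$ be a Fr\'echet space with an increasing fundamental sequence of seminorms, and let $\mathcal A\subset\mathcal E'$ be a subspace of countable dimension. Suppose that, for each of the seminorms, the elements of $\mathcal A$ that are continuous for it form a finite dimensional space. Then every linear functional on $\mathcal A$ is evaluation at some element of $\mathcal E$.

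\begin{proof}
Fix a sign. By left invariance we may work at $1\in G$. Put $m_{jl}=m(x^jy^l)$, for $0\leq j\leq4$ and $0\leq l\leq2$. For $\cS_-$, call all the indices $(j,l)$ \emph{free}. For $\cS_+$, call free the index $(1,0)$ and the indices with $l\geq1$. For a complex polynomial $R$ in variables $\xi_{jl}$ labelled by the free indices, put
\[ \ell_R(f)=\big(R(m_{jl})f\big)(1).\]
The equations $Lf=0$ and $(W\pm Q_1)f=0$ determine a formal solution from its restriction to $b=0$, that is, from the values at $1$ of the monomials in all the $m_{jl}$. For $\cS_+$, the remaining equations eliminate the $m_{jl}$ that are not free. So a formal solution $f$ is determined by the linear functional $R\mapsto\ell_R(f)$.

Let $\mathcal E$ be the Fr\'echet space of smooth solutions on $\{|b|<1\}$. It suffices to show that $R\mapsto\ell_R\in\mathcal E'$ is injective, and that its image satisfies the hypothesis of Eidelheit's theorem.

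Given real values of the free variables, define $\xi\in V^*$ by $\xi(x^jy^l)=\xi_{jl}$, where for $\cS_+$ we set $\xi_{j0}=\xi_{10}^{\,j}$ for $0\leq j\leq4$. Consider
\[ E_\xi(b,p)=\exp\big(i\xi(p)-\xi(\tau_b\Phi_\pm-\Phi_\pm)\big).\]
We have $m(q)E_\xi=\xi(\tau_bq)E_\xi$, so $E_\xi$ is killed by $L$ and $W\pm Q_1$. In the case of $\cS_+$ we also have $Q_jE_\xi=(\xi_{10}+b_1)^jE_\xi$. Thus $E_\xi\in\mathcal E$, and $\ell_R(E_\xi)=R(\xi)$. This proves injectivity.

Now let $\lambda\geq1$, and choose the free variables as follows:
\begin{itemize}
\item $\xi_{22}=\lambda^4\eta_{22}$, with $\eta_{22}\in[1,2]$;
\item for $\cS_+$, take $\xi_{10}=\lambda$; for $\cS_-$, take $\xi_{40}=\lambda^4\eta_{40}$, with $\eta_{40}\in[1,2]$;
\item every other free variable is $\xi_{jl}=\lambda\eta_{jl}$, with $\eta_{jl}\in[0,1]$.
\end{itemize}
In both cases $\xi_{22}$ and $\xi_{40}$ lie in $[\lambda^4,2\lambda^4]$, and all the other $\xi_{jl}$ are at most $\lambda^3$. Expand $\xi(\tau_b\Phi_\pm-\Phi_\pm)$ in powers of $b$. The linear part is
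\[ b_1(2\xi_{32}\pm\xi_{10})+b_2(\xi_{01}+\xi_{41})=O(\lambda|b|).\]
The variables $\xi_{22}$ and $\xi_{40}$ occur only in the terms $3b_1^2\xi_{22}+\frac12b_2^2\xi_{40}$. For $|b|\leq1$, all the remaining terms are $O(\lambda^3|b|^2)$. Hence, for $\lambda$ large and uniformly in $\eta$,
\[ \xi(\tau_b\Phi_\pm-\Phi_\pm)\geq\tfrac14\lambda^4|b|^2-C\lambda|b|\geq-1\qquad(|b|\leq1).\]
It follows that the $C^k$-norm of $E_\xi$ on any compact subset of $\{|b|<1\}$ is $O(\lambda^{4k})$.

Suppose that $\ell_R$ is continuous for such a norm. Then $R(\xi)=O(\lambda^{4k})$. After our substitution, $R(\xi)$ is a polynomial in $\lambda$ and $\eta$. Since $\eta$ ranges over a box with nonempty interior, this polynomial has degree at most $4k$ in $\lambda$. The substitution sends distinct monomials of $R$ to distinct monomials, and sends a monomial of degree $n$ to one of degree at least $n$ in $\lambda$. Therefore $\deg R\leq4k$. These polynomials form a finite dimensional space, as required.
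\end{proof}

\end{document}
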